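\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[A short proof of the Cucker--Smale hydrodynamic limit]
{A short proof of the hydrodynamic limit\\ of the kinetic Cucker--Smale model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q84; Secondary: 35D30}
\keywords{flocking, hydrodynamic limit, local Maxwellian, relative entropy}

\begin{abstract}
Karper, Mellet and Trivisa proved that, under strong noise and strong local alignment, weak solutions of the kinetic Cucker--Smale equation with confinement converge to a strong solution of an isothermal Euler-flocking system. We give a short, self-contained proof. It starts from the observation that the Maxwellian built on the Euler solution solves a Vlasov equation exactly, with an explicit force that is affine in the velocity. Comparing the two kinetic equations then takes one test function and one integration by parts. No moment equations, Reynolds stress or compactness arguments are needed. The relative entropy is shown to be of order $\eps$, uniformly in time.
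\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the model of Cucker and Smale \cite{CS}, each member of a flock steers toward a weighted average of the velocities of the others. A large flock is described by a density in phase space, and one would like to know when this density can in turn be replaced by a fluid. We consider this question for the equation
\begin{equation}\label{eq:kin}
\cT f^\eps+\Div_v\big(f^\eps L[f^\eps]\big)
=\frac1\eps\Div_v\big(\nabla_vf^\eps+(v-u^\eps)f^\eps\big)
\end{equation}
on $(0,T)\times\R^d\times\R^d$. The transport operator, with confinement potential $\Phi$, and the alignment force, with symmetric kernel $K$, are
\[
\cT=\partial_t+v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v,\qquad
L[f]=\iint K(x,y)f(y,v')(v'-v)\,dv'\,dy .
\]
The local density and velocity are given by $\rho^\eps=\int f^\eps\,dv$ and $\rho^\eps u^\eps=\int vf^\eps\,dv$, with $u^\eps=0$ where $\rho^\eps=0$. The right side of \eqref{eq:kin} combines noise with a local form \cite{KMT2} of the Motsch--Tadmor alignment \cite{MT}.

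Karper, Mellet and Trivisa \cite[Theorem 3.1]{KMT} proved that, for Maxwellian initial data, $f^\eps$ converges as $\eps\to0$ to
\begin{equation}\label{eq:M}
M(t,x,v)=\frac{\rho(t,x)}{(2\pi)^{d/2}}\,e^{-|v-u(t,x)|^2/2}
\end{equation}
for as long as there is a strong solution of the Euler-flocking system
\begin{align}
\partial_t\rho+\Div(\rho u)&=0,\label{eq:cont}\\
\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla\rho&=\rho A-\rho\nabla\Phi,\label{eq:mom}
\end{align}
where
\begin{equation}\label{eq:A}
A(x)=\int K(x,y)\rho(y)\big(u(y)-u(x)\big)\,dy .
\end{equation}
Our aim is a simpler proof of their theorem.

The original proof applies the relative entropy method of Dafermos \cite{Daf} to the moments $(\rho^\eps,\rho^\eps u^\eps)$. It gives the rate $\sqrt\eps$, and a separate compactness argument identifies the limit of $f^\eps$. Carrillo, Choi and Jung \cite{CCJ} added nonlocal forces and made this last step quantitative. Shvydkoy \cite{Sh1,Sh2}, working with related models on the torus, shortened the argument by estimating the kinetic relative entropy
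\begin{equation}\label{eq:H}
H(t)=\iint f^\eps\log\frac{f^\eps}{M}\,dv\,dx
\end{equation}
directly. The closest work to ours is that of Shvydkoy and Tan \cite{ST}, who prove $H\le C\eps$ on the torus for a class of alignment laws that includes the linear one. Specialized to that law, theirs is the simplest earlier argument we know. It bounds the kinetic energy a priori and derives balance laws for $(\rho^\eps,\rho^\eps u^\eps)$, which contain a Reynolds stress. It then splits $H$ into the free energy and three macroscopic integrals, differentiates each, and collects the cancellations. Finally, it represents the stress in terms of $\nabla_v\sqrt{f^\eps}$ and estimates the resulting terms.

We keep the functional $H$, but we never pass to the balance laws. Instead we lift the Euler solution to an \emph{exact} solution of a kinetic equation:
\begin{equation}\label{eq:exact}
\cT M+\Div_v(Mb)=0,\qquad b=A+\big((v-u)\cdot\nabla\big)u .
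\end{equation}
This takes three lines to verify. It replaces the balance laws, the term-by-term differentiation and the stress identity, since the growth of $H$ is now given by a single integral containing the difference of two forces. That integral is bounded by the dissipation and by $H$ itself, with no use of an a priori energy bound or of the sign of $K$. The argument works in the setting of \cite{KMT}: weak solutions, the whole space, and confinement.

\begin{remark}
Several ingredients are borrowed. Entropy relative to a local equilibrium, and its use through the Gibbs inequality, go back to Yau \cite{Yau}. Differentiating $\log M$ along the transport is standard for the Boltzmann equation; see \cite{SR}. Entropy bounds in terms of a difference of drifts are known for Fokker--Planck equations \cite{BRS}. After integration in $v$, our error terms are those of \cite{Sh1,ST}. The Cauchy--Schwarz step in Section \ref{sec:flux} is the counterpart of the stress estimate of \cite{MV,KMT}, and the splitting of the alignment force in Section \ref{sec:mean} is the one in \cite{KMT,ST}. Our contribution is the shorter route through \eqref{eq:exact}.
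\end{remark}

\subsection{Formal derivation of the limit system}
The right side of \eqref{eq:kin} vanishes on local Maxwellians and is orthogonal to $1$ and $v$. One therefore expects a limit of the form \eqref{eq:M} whose residual $\cT M+\Div_v(ML[M])$ is orthogonal to $1$ and $v$. Since $\int v\otimes v\,M\,dv=\rho(u\otimes u+I)$, these two conditions are \eqref{eq:cont} and \eqref{eq:mom}.

A residual with zero mass and momentum can be written as the effect of a force with zero mean. By \eqref{eq:exact}, this force is $L[M]-b$. It is not small, but the fast relaxation in $v$ averages it out, and the proof below measures the cost of this averaging.

\subsection*{Organization of the paper}
Section \ref{sec:sol} fixes the notions of solution, Section \ref{sec:main} states the theorem, and Section \ref{sec:proof} proves it. Appendix \ref{app} contains the routine cutoff argument for our test function.

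\section{Notions of solution}\label{sec:sol}

As in \cite{KMT}, the main theorem takes the two solutions as given, so no existence result enters its proof. Throughout, $d\ge1$, $0<T<\infty$ and $0<\eps\le1$. The kernel $K$ is bounded and symmetric. The potential $\Phi\ge0$ is locally Lipschitz, with $e^{-\Phi}\in L^1(\R^d)$. We usually write $f$ for $f^\eps$, and $m$ for the mass of the initial datum $f_0$. We denote by $A^\eps$ the field \eqref{eq:A} built on $(\rho^\eps,u^\eps)$, so that
\begin{equation}\label{eq:Aeps}
\int fL[f]\,dv=\rho^\eps A^\eps .
\end{equation}

\subsection{The entropy inequality}
Let $J=\nabla_vf+(v-u^\eps)f$ be the flux on the right side of \eqref{eq:kin}. The entropy and its dissipation are
\[
\F(f)=\iint f\Big(\log f+\frac{|v|^2}2+\Phi\Big)\,dv\,dx,\qquad
D=\iint\frac{|J|^2}{f}\,dv\,dx .
\]
The inequality $\log s\le s-1$ gives
\begin{equation}\label{eq:log}
f\log(G/f)\le G-f .
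\end{equation}
With $G=e^{-|v|^2/4-\Phi}$, it shows that $\F$ is well defined and that
\begin{equation}\label{eq:lower}
\iint f\Big(1+\frac{|v|^2}4\Big)\,dv\,dx\le\F(f)+\iint e^{-|v|^2/4-\Phi}\,dv\,dx .
\end{equation}
For a vector field $z(x)$, put
\[
N(z)=\frac12\iint K(x,y)\rho^\eps(x)\rho^\eps(y)|z(x)-z(y)|^2\,dx\,dy .
\]
Since $K$ is symmetric and bounded, we have, for $f$ of mass $m$,
\begin{equation}\label{eq:N}
N(u^\eps)=-\int\rho^\eps A^\eps\cdot u^\eps\,dx,\qquad
|N(z)|\le2m\|K\|_\infty\int\rho^\eps|z|^2\,dx .
\end{equation}
The entropy inequality that we assume is, for $0\le t\le T$,
\begin{equation}\label{eq:ent}
\F(f(t))+\int_0^t\Big(\frac{D}{2\eps}+N(u^\eps)\Big)ds
\le\F(f_0)+C_0\eps\int_0^t\big(1+\F(f(s))_+\big)\,ds,
\end{equation}
with $C_0\ge0$ independent of $\eps$. The theorem in \cite{KMT} assumes the stronger inequality \cite[(2.10)]{KMT}, which has $\F$ in place of $1+\F_+$, with $C_0$ determined by $\|K\|_\infty$, $\Phi$ and $m$.

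\subsection{Weak solutions of the kinetic equation}
A weak solution is a distributional solution $f\ge0$ of \eqref{eq:kin} with $f(0)=f_0$ and
\[
f\in C([0,T];L^1(\R^{2d}))\cap L^\infty((0,T)\times\R^{2d}),\quad
(|v|^2+\Phi)f\in L^\infty(0,T;L^1(\R^{2d})).
\]
Such solutions are constructed in \cite{KMT1}. By Fatou's lemma these bounds hold at every time, so $\F(f(t))$ is bounded on $[0,T]$ for each fixed $\eps$.

Note that $\rho^\eps|u^\eps|^2\le\int|v|^2f\,dv$. If \eqref{eq:ent} holds, then $\int_0^TD\,dt<\infty$. By Cauchy--Schwarz, $(1+|v|)J$ and $(1+|v|)\nabla_vf$ are then integrable on $(0,T)\times\R^{2d}$. Hence, for almost every $(t,x)$, we may integrate by parts in $v$ against affine functions of $v$. In particular,
\begin{equation}\label{eq:J0}
\int J\,dv=0 .
\end{equation}

\subsection{Strong solutions of the Euler-flocking system}
A strong solution is a locally Lipschitz pair $(\rho,u)$ on $[0,T]\times\R^d$, with $\rho>0$, which solves \eqref{eq:cont}--\eqref{eq:mom} almost everywhere and satisfies the bounds required in \cite{KMT}:
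\begin{equation}\label{eq:reg}
u\in L^\infty(0,T;W^{1,\infty}(\R^d)),\qquad
\nabla\log\rho\in L^\infty((0,T)\times\R^d).
\end{equation}
We use the equations in the form
\begin{equation}\label{eq:euler}
(\partial_t+u\cdot\nabla)\log\rho=-\Div u,\qquad
(\partial_t+u\cdot\nabla)u=A-\nabla\log\rho-\nabla\Phi .
\end{equation}

\section{Main result}\label{sec:main}

For $q\ge0$ and $r>0$, let
\[
p(q|r)=\int_r^q\frac{q-z}{z}\,dz=q\log\frac qr-q+r\ge0 .
\]

\begin{theorem}\label{thm:main}
Suppose that:
\begin{enumerate}
\item $f_0=(2\pi)^{-d/2}\rho_0\,e^{-|v-u_0|^2/2}$ belongs to $L^1\cap L^\infty(\R^{2d})$, and $(|v|^2+\Phi)f_0$ is integrable;
\item $f^\eps$ is a weak solution of \eqref{eq:kin} with datum $f_0$, and \eqref{eq:ent} holds;
\item $(\rho,u)$ is a strong solution of \eqref{eq:cont}--\eqref{eq:mom} on $[0,T]$ with data $(\rho_0,u_0)$.
\end{enumerate}
Then there is a constant $C$, depending only on $d$, $T$, $C_0$, $\F(f_0)$, $\Phi$, $\|K\|_\infty$ and $\|u\|_{L^\infty(0,T;W^{1,\infty})}$, such that at every time $t\in[0,T]$ we have $H(t)\le C\eps$,
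\begin{equation}\label{eq:main}
\int\Big(\frac{\rho^\eps}2|u^\eps-u|^2+p(\rho^\eps|\rho)\Big)dx+|N(u^\eps-u)|\le C\eps,
\end{equation}
and
\begin{equation}\label{eq:L1}
\begin{split}
\|f^\eps-M\|_{L^1}+\|\rho^\eps-\rho\|_{L^1}&+\|\rho^\eps u^\eps-\rho u\|_{L^1}\\
&+\big\|\rho^\eps|u^\eps|^2-\rho|u|^2\big\|_{L^1}\le C\sqrt\eps .
\end{split}
\end{equation}
The four differences in \eqref{eq:L1} tend to zero almost everywhere along any sequence with $\sum_n\sqrt{\eps_n}<\infty$, and so along a subsequence of any sequence $\eps_n\to0$.
\end{theorem}

\begin{remark}
Integrating \eqref{eq:main} in time gives the estimate of \cite[Theorem 3.1]{KMT}, with $\eps$ in place of $\sqrt\eps$. This is the rate found on the torus in \cite{ST}. The constant is nondecreasing in $T$, so a solution satisfying \eqref{eq:reg} on a bounded interval $[0,T^*)$ is covered as well.

We read the convergence statement of \cite{KMT} in the sense in which it is proved there. It concerns the solutions $f^\eps$, since a bound on two moments cannot determine the profile in $v$ of an arbitrary function. Its almost everywhere part is deduced from convergence in $L^1$, and so refers to subsequences.
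\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We write
\[
c=v-u,\qquad w=u^\eps-u .
\]
By Lemma \ref{lem:test} in the appendix, $f$ and $M$ have mass $m$ at all times, and $H$ is bounded on $[0,T]$ for each fixed $\eps$. We first record what $H$ controls.

\begin{lemma}\label{lem:static}
At every time,
\begin{gather}
\int\Big(\frac{\rho^\eps}2|w|^2+p(\rho^\eps|\rho)\Big)dx\le H,\qquad
\|\rho^\eps w\|_{L^1}\le\sqrt{2mH},\label{eq:s1}\\
\|\rho^\eps-\rho\|_{L^1}\le\|f-M\|_{L^1}\le2\sqrt{mH},\label{eq:s2}\\
\iint f|c|^2\,dv\,dx\le4\big(H+2^{d/2}m\big).\label{eq:s3}
\end{gather}
\end{lemma}

\begin{proof}
Integrating \eqref{eq:log} gives the Gibbs inequality
\[
\iint f\log\frac GM\,dv\,dx\le H+\iint G\,dv\,dx-m,
\]
which we use three times. If $G$ is the Maxwellian built on $(\rho^\eps,u^\eps)$, then $G$ has mass $m$ and
\[
\log(G/M)=\log(\rho^\eps/\rho)+w\cdot(v-u^\eps)+\tfrac12|w|^2 .
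\]
The middle term integrates to zero against $f$, and $\int(\rho-\rho^\eps)\,dx=0$. This gives the first part of \eqref{eq:s1}, and Cauchy--Schwarz gives the second. The choice $G=\sqrt{fM}$ gives $\|\sqrt f-\sqrt M\|_{L^2}^2\le H$, and \eqref{eq:s2} follows because $\|\sqrt f+\sqrt M\|_{L^2}\le2\sqrt m$. Finally, $G=Me^{|c|^2/4}$ has mass $2^{d/2}m$ and gives \eqref{eq:s3}.
\end{proof}

The theorem follows from the next estimate, in which
\[
\delta=C_0\eps\int_0^T\big(1+\F(f(s))_+\big)\,ds
\]
is the error allowed in the entropy inequality.

\begin{proposition}\label{prop:main}
Under the hypotheses of Theorem \ref{thm:main},
\[
\sup_{0\le t\le T}H(t)\le C(\delta+\eps),
\]
where $C$ depends only on $d$ and on upper bounds for $T$, $m$, $\|K\|_\infty$ and $\|u\|_{L^\infty(0,T;W^{1,\infty})}$.
\end{proposition}

We deduce the theorem first.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:lower}, $m$ is bounded in terms of $\F(f_0)$ and $\Phi$. By \eqref{eq:ent}, the function $y=1+\F(f)_+$ satisfies $y(t)\le y(0)+C\int_0^ty\,ds$. This is immediate if $K\ge0$, and otherwise $|N(u^\eps)|\le Cy$ by \eqref{eq:N} and \eqref{eq:lower}. Gronwall's lemma gives $\delta\le C\eps$, so $H\le C\eps$ by Proposition \ref{prop:main}.

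Now \eqref{eq:main} follows from \eqref{eq:s1} and \eqref{eq:N}. The bound \eqref{eq:L1} follows from \eqref{eq:s1}, \eqref{eq:s2} and the identities
\begin{align*}
\rho^\eps u^\eps-\rho u&=\rho^\eps w+(\rho^\eps-\rho)u,\\
\rho^\eps|u^\eps|^2-\rho|u|^2&=\rho^\eps|w|^2+2u\cdot\rho^\eps w+(\rho^\eps-\rho)|u|^2 .
\end{align*}
If $\sum_n\sqrt{\eps_n}<\infty$, then for each difference in \eqref{eq:L1} the sum over $n$ of its absolute values is integrable in all variables. The sum is thus finite almost everywhere, and its terms tend to zero.
\end{proof}

For the rest of this section, $C$ has the dependence stated in Proposition \ref{prop:main}.

\subsection{The relative entropy inequality}
Since $\nabla_vM=-cM$, the following lemma is equation \eqref{eq:exact} divided by $M$.

\begin{lemma}\label{lem:exact}
With $b=A+(c\cdot\nabla)u$, we have $\cT\log M=b\cdot c-\Div_vb$.
\end{lemma}

\begin{proof}
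We have $\cT v=-\nabla\Phi$, and on functions of $(t,x)$ the operator $\cT$ acts as $(\partial_t+u\cdot\nabla)+c\cdot\nabla$. So \eqref{eq:euler} gives
\[
\cT\log\rho=c\cdot\nabla\log\rho-\Div u,\qquad \cT c=\nabla\log\rho-b .
\]
Hence $\cT\log M=\cT\log\rho-c\cdot\cT c=b\cdot c-\Div u$, and $\Div u=\Div_vb$.
\end{proof}

\begin{proposition}\label{prop:rel}
For $0\le t\le T$,
\begin{equation}\label{eq:rel}
H(t)+\int_0^t\frac D{2\eps}\,ds\le\delta+\int_0^t\!\iint(A^\eps-b)\cdot(J+fw)\,dv\,dx\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi=\log M+\frac12|v|^2+\Phi$. Then
\[
H=\F(f)-\iint f\psi\,dv\,dx,\qquad \cT\psi=\cT\log M,\qquad \nabla_v\psi=u .
\]
We test \eqref{eq:kin} with $\psi$, as Lemma \ref{lem:test} permits:
\begin{equation}\label{eq:test}
\Big[\iint f\psi\,dv\,dx\Big]_0^t
=\int_0^t\!\iint\Big(f\,\cT\psi+\Big(fL[f]-\frac J\eps\Big)\cdot\nabla_v\psi\Big)dv\,dx\,ds .
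\end{equation}
The singular term vanishes by \eqref{eq:J0}. Lemma \ref{lem:exact} and an integration by parts give
\[
\int f\,\cT\psi\,dv=\int b\cdot(\nabla_vf+cf)\,dv=\int b\cdot(J+fw)\,dv .
\]
In view of \eqref{eq:Aeps} and \eqref{eq:N}, the relations \eqref{eq:test} and \eqref{eq:ent} therefore yield
\begin{align*}
\Big[\iint f\psi\,dv\,dx\Big]_0^t&=\int_0^t\!\iint\big(b\cdot(J+fw)+fA^\eps\cdot u\big)\,dv\,dx\,ds,\\
\big[\F(f)\big]_0^t+\int_0^t\frac D{2\eps}\,ds&\le\delta+\int_0^t\!\iint fA^\eps\cdot u^\eps\,dv\,dx\,ds .
\end{align*}
Subtract the first line from the second, and use $H(0)=0$ and $\int A^\eps\cdot J\,dv=0$.
\end{proof}

It remains to pair the force difference $A^\eps-b=A^\eps-A-(c\cdot\nabla)u$ with
\begin{enumerate}
\item the flux $J$, which sees only its dependence on $v$;
\item the term $fw$, which sees only its mean in $v$.
\end{enumerate}

\subsection{(1) The flux term}\label{sec:flux}
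By \eqref{eq:J0}, the part $A^\eps-A$ does not contribute. Young's inequality and \eqref{eq:s3} give
\begin{equation}\label{eq:flux}
\iint(A^\eps-b)\cdot J\,dv\,dx
\le\|\nabla u\|_\infty\iint|c|\,|J|\,dv\,dx
\le\frac D{2\eps}+C\eps(1+H).
\end{equation}

\subsection{(2) The mean term}\label{sec:mean}
From \eqref{eq:A},
\[
(A^\eps-A)(x)=\int K(x,y)\Big(\rho^\eps(y)\big(w(y)-w(x)\big)+(\rho^\eps-\rho)(y)\big(u(y)-u(x)\big)\Big)dy,
\]
so $|A^\eps-A|\le C(|w|+\sqrt H)$ by \eqref{eq:s1} and \eqref{eq:s2}. Since $\int fc\,dv=\rho^\eps w$, another use of \eqref{eq:s1} gives
\begin{equation}\label{eq:mean}
\iint(A^\eps-b)\cdot fw\,dv\,dx
=\int\rho^\eps w\cdot\big(A^\eps-A-(w\cdot\nabla)u\big)\,dx\le CH .
\end{equation}

\subsection{Proof of Proposition \ref{prop:main}}
Insert \eqref{eq:flux} and \eqref{eq:mean} into \eqref{eq:rel}. The dissipation, which is finite, cancels and leaves
\[
H(t)\le\delta+C\eps+C\int_0^tH(s)\,ds .
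\]
Gronwall's lemma finishes the proof.\qed

\appendix

\section{Admissibility of the test function}\label{app}

The constants in this appendix may depend on the two solutions and on $\eps$. None of them enters the estimates above.

\begin{lemma}\label{lem:test}
Under the hypotheses of Theorem \ref{thm:main}, $f(t)$ and $M(t)$ have mass $m$, $f(t)\psi(t)$ is integrable, and \eqref{eq:test} holds, for every $t\in[0,T]$. Moreover, $H$ is bounded on $[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{eq:reg} and the first equation in \eqref{eq:euler}, $\partial_t\log\rho$ is bounded, so $\rho\le C\rho_0\in L^1\cap L^\infty$. Hence \eqref{eq:cont} conserves mass, and $A$ is bounded. The second equation then shows that $\partial_tu+\nabla\Phi$ is bounded. Integrating over $[0,T]$ and using that $u$ is bounded, we find that $\nabla\Phi$ is bounded, and therefore so is $\partial_tu$. Thus, with $z=(x,v)$, the function
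\[
\psi=\log\rho+\Phi+u\cdot v-\tfrac12|u|^2-\tfrac d2\log(2\pi)
\]
satisfies
\[
|\psi|\le C(1+|z|),\qquad |\nabla_{t,z}\psi|\le C(1+|v|),\qquad \psi\le\Phi+C(1+|v|).
\]

Equation \eqref{eq:kin} has the form $\partial_tf+\Div_zQ=0$, where
\[
Q=\big(vf,\ fL[f]-f\nabla\Phi-J/\eps\big).
\]
Since $|L[f]|\le C(1+|v|)$, the field $(1+|v|)Q$ is integrable on $(0,T)\times\R^{2d}$. As $f\in C([0,T];L^1)$, mollification shows that
\[
\Big[\int f\varphi\,dz\Big]_0^t=\int_0^t\!\int\big(f\,\partial_t\varphi+Q\cdot\nabla_z\varphi\big)\,dz\,ds
\]
for every Lipschitz $\varphi$ with compact support in $z$. Let $\chi_R=\min\{1,(2-|z|/R)_+\}$ for $R\ge1$. Taking $\varphi=\chi_R$ and letting $R\to\infty$ shows that $f$ conserves mass.

Now take $\varphi=\chi_R\psi$. The function $\psi\nabla\chi_R$ is bounded uniformly in $R$ and vanishes for $|z|<R$. By dominated convergence, the right side tends to the right side of \eqref{eq:test}, which is bounded in $t$. On the left, $f\psi_+$ is integrable at every time, so monotone convergence gives
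\[
\int f\chi_R\psi\,dz\to\int f\psi\,dz\in[-\infty,\infty).
\]
At $t=0$ this limit is the finite number $\F(f_0)$. It is therefore finite and bounded on $[0,T]$, and \eqref{eq:test} holds. Since $\F(f(t))$ is bounded, so is $H$.
\end{proof}

\end{document}
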